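\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\err}{err}

\title{Sums of squares on quantum homogeneous spaces}
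\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the noncommutative sum-of-squares hierarchy converges on $q$-deformed compact Lie groups and their flag manifolds. In degree $N$ the worst-case error is exponentially small on all quantum flag manifolds, on $\SU_q(2)$ and on the odd quantum spheres. It is of exact order $N^{-2}$ on all simply connected semisimple quantum groups of rank at least two. Each of these spaces carries a positive polynomial which is not a sum of squares. For flag manifolds the squares can be taken holomorphic. This gives a version of Quillen's theorem with the optimal exponential rate, and a finite de Finetti theorem whose error does not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

In an archimedean $*$-algebra a positive element becomes a sum of hermitian squares after the addition of any $\eps>0$. This is the Positivstellensatz of Helton and McCullough \cite{HM}, on which the semidefinite hierarchies of noncommutative optimization are built \cite{PNA}. It gives no information on how the degree of the squares depends on $\eps$. For commutative algebras there is a large literature on this question: on a sphere, degree $N$ gives an error $O(N^{-2})$ \cite{FF}, and we refer to \cite{BGH} for later refinements. For noncommutative algebras the question is largely open. Some algebras need no $\eps$ at all, such as the Toeplitz algebra \cite{SS} and certain free products \cite{JKLM}. The first convergence rates were found only recently, in \cite{ABRB} and \cite{KLM}, and both papers concern the finite dimensional Pauli algebra. As is stressed in \cite{KLM}, effective rates cannot be expected in general, so that further results have to exploit additional structure such as symmetry.

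Here we answer the question for the $q$-deformations $G_q$, $0<q<1$, of all simply connected compact semisimple Lie groups, and for their flag manifolds. We also treat the torus bundles over these flag manifolds, apart from one family of circle bundles for which our bounds do not match. The error decays exponentially, and no faster, on quantum flag manifolds and on the circle bundles of dominant weights. The latter include $\SU_q(2)$ and the odd quantum spheres. As soon as the torus has dimension two or more, the error is of exact order $N^{-2}$. The upper bounds are uniform over all positive elements of a given degree and need no nondegeneracy assumption. We know of no earlier rate for any of these algebras.

On flag manifolds we prove more. A theorem of Quillen \cite{Qu} writes a strictly positive polynomial function on projective space as a sum of squares of holomorphic sections. Its effective versions have an error of order $1/N$ \cite{TY,MNR} and are dual to the finite quantum de Finetti theorem of \cite{CKMR}. For quantum flag manifolds, convergence of Berezin transforms was studied in \cite{INT}. The convergence of matrix algebras which underlies a qualitative Quillen theorem is obtained in \cite{BGN}, subject to a conjecture on Clebsch--Gordan coefficients that is verified there for certain weights of $\SU(n)$. Our estimate is unconditional and explicit, and its exponent is optimal. It also extends the finite $q$-de Finetti theorem of Dordzhiev \cite{Do} from two letters to any finite alphabet, and from measures to quantum states.

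In \S\ref{se:sos} we define the error of the hierarchy. In \S\ref{se:lb} we describe the homogeneous spaces, their line bundles and the representations that we need. In \S\ref{se:hol} we treat holomorphic squares. We adapt the dimension counting of \cite{CKMR,Ch}; the gain comes from the Haar state being only a twisted trace, which replaces the dimensions by a bounded sequence. In \S\ref{se:rate} we prove the main result, Theorem~\ref{main}.

\section{Sums of squares in noncommutative geometry}\label{se:sos}

Let $\A$ be a unital $*$-subalgebra of a $C^*$-algebra, filtered by finite dimensional $*$-invariant subspaces $\A_N$. Norm and positivity always refer to the $C^*$-algebra. Write $\Sigma_N$ for the cone of finite sums $\sum_i y_i^*y_i$ with $y_i\in\A_N$.

\begin{defn}
The {\rm error in degree $N$} of a positive element $f\in\A$ is
$$
\eps_N(f)=\inf\{\eps\ge0 : f+\eps\in\Sigma_N\},
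$$
and the {\rm worst-case error} on elements of degree $d$ is
$$
\err_d(N)=\sup\{\eps_N(f): f\in\A_d,\ 0\le f\le1\}.
$$
\end{defn}

\begin{ex}
For trigonometric polynomials on the circle, the Fej\'er--Riesz theorem says that $\err_d(N)=0$ for $N\ge d$.
\end{ex}

\begin{ex}\label{ex:choi}
By a result of Choi \cite{Choi}, there is a real symmetric $3\times3$ matrix $Q(u)$ of quadratic forms in $u\in\IR^3$ with the following properties. It is positive semidefinite for all $u$, but $v^{\mathsf T}Q(u)v$ is not a sum of squares of real polynomials in $(u,v)$. In particular, there are no operators $B_l$ from $\IC^3$ to a Hilbert space such that
$$
Q(1,u_1,u_2)=(B_0+u_1B_1+u_2B_2)^*(B_0+u_1B_1+u_2B_2).
$$
\end{ex}

\section{Line bundles on quantum flag manifolds}\label{se:lb}

We fix $0<q<1$ and follow the conventions of \cite{NT12,NT13}.

\subsection{The algebra of $G_q$}
~\\
Let $G$ be a simply connected compact semisimple Lie group with maximal torus $\IT$, weight lattice $P$ and simple roots $\alpha_i$. Let $\rho$ be half the sum of the positive roots. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The quantized enveloping algebra has generators $E_i,F_i,K_i^{\pm1}$, with $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, and $K_i$ acts on vectors of weight $\beta$ by $q^{(\beta,\alpha_i)}$.

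For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible unitary module. We choose an orthonormal weight basis $\{e_j\}$ in which $e_1$ has highest weight. The matrix coefficients $u^\lambda_{jl}$ span the Hopf $*$-algebra $\A(G_q)$, whose $C^*$-completion is $C(G_q)$. We put
$$
c^\lambda_j=u^\lambda_{j1}.
$$
Unitarity of $V_\lambda$ and of its conjugate gives constants $w^\lambda_j>0$ with
\begin{equation}\label{unit}
\sum\nolimits_j c_j^{\lambda*}c_j^\lambda=1,\qquad \sum\nolimits_j w^\lambda_j\,c_j^\lambda c_j^{\lambda*}=1 .
\end{equation}

The Haar state $h$ satisfies $h(xy)=h(y\,\vartheta(x))$ for an automorphism $\vartheta$ which multiplies each $u^\lambda_{jl}$ by a positive number. The orthogonality relations \cite[\S\S1.4, 2.4]{NT13} and the Weyl character formula give
\begin{equation}\label{schur}
h(c_j^\lambda c_l^{\lambda*})=\frac{\delta_{jl}}{D_\lambda},\qquad
D_\lambda=q^{2(\lambda,\rho)}\dim_qV_\lambda=\prod_{\alpha>0}\frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}} .
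\end{equation}
The order of the factors matters here. For $\SU_q(2)$ the first column of the defining matrix consists of $a$ and $c$, with $ac=qca$, and $h(aa^*)=h(cc^*)=(1+q^2)^{-1}$. We write $L^2$ for the completion of $\A(G_q)$ in the norm $h(g^*g)^{1/2}$. The algebra acts on it by left multiplication.

\subsection{The line bundles and the homogeneous spaces}
~\\
Fix a proper subset $S$ of the simple roots. Let $P_S$ be the lattice of weights orthogonal to $S$, and $P_S^+$ the set of its dominant elements. We also fix $\omega\in P_S^+$ with $(\omega,\alpha_i)>0$ for all $\alpha_i\notin S$.

For $\beta\in P_S$, let $\cL_\beta$ be the span of the matrix coefficients $(\,\cdot\,v,v')$ for which $v$ has weight $\beta$ and is killed by $E_i$ and $F_i$ for all $\alpha_i\in S$. Then $\cL_\beta\cL_{\beta'}\subset\cL_{\beta+\beta'}$ and $\cL_\beta^*=\cL_{-\beta}$. The algebra $\cL_0$ is that of a quantum flag manifold, and the $\cL_\beta$ are its line bundles. For $\lambda\in P_S^+$ the space of \emph{holomorphic sections} of $\cL_\lambda$ is
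$$
R_\lambda=\operatorname{span}\{c^\lambda_j\}.
$$

\begin{defn}
For a subgroup $\Lambda\subset P_S$, the quantum homogeneous space $X_q=X_q(S,\Lambda)$ has the coordinate algebra
$$
\A=\A(X_q)=\bigoplus\nolimits_{\beta\in\Lambda}\cL_\beta .
$$
The subspace $\A_N$ consists of the elements which lie in the span of the $u^\lambda_{jl}$ with $(\lambda,\lambda)^{1/2}\le N$.
\end{defn}

These are the quantized homogeneous spaces with Poisson stabilizers of \cite{NT12}, and the $\A_N$ form an algebra filtration. The flag manifolds correspond to $\Lambda=0$, and $G_q$ itself to $S=\emptyset$, $\Lambda=P$. The sphere $\SU_q(n)/\SU_q(n-1)$ has $\Lambda=P_S=\IZ\omega$, with $\omega$ the first fundamental weight.

\subsection{Symbols}
~\\
Let $W_{\mu,\nu}:V_{\mu+\nu}\to V_\mu\otimes V_\nu$ be the isometric intertwiner with $e_1\mapsto e_1\otimes e_1$. It describes the multiplication of holomorphic sections:
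\begin{equation}\label{mult}
c^\mu_jc^\nu_l=\sum\nolimits_k (W_{\mu,\nu})_{jl,k}\,c^{\mu+\nu}_k .
\end{equation}
For $\mu,\nu,\nu'\in P_S^+$ and $A\in\Hom(V_{\nu'},V_\nu)$ we define the \emph{symbol} and the \emph{lift} of $A$ by
$$
\sigma(A)=\sum\nolimits_{j,l}c_j^{\nu*}A_{jl}\,c_l^{\nu'}\in\cL_{\nu'-\nu},\qquad
\iota_\mu(A)=W_{\mu,\nu}^*(1\otimes A)W_{\mu,\nu'} .
$$
We have $\iota_{\mu'}\iota_\mu=\iota_{\mu'+\mu}$. Moreover, \eqref{unit} and \eqref{mult} give $\sigma(1)=1$ and $\sigma\iota_\mu=\sigma$.

\begin{lma}\label{symb}
The map $\sigma$ is injective on $\Hom(V_{\nu'},V_\nu)$. Any finite dimensional subspace of $\cL_\beta$ lies in $\sigma(\Hom(V_{\nu+\beta},V_\nu))$ when $\nu$ is a large multiple of $\omega$.
\end{lma}

\begin{proof}
The products $c_j^{\nu*}c_l^{\nu'}$ are the matrix coefficients of $\overline V_\nu\otimes V_{\nu'}$ at the tensor product of a lowest and a highest weight vector. By \cite[\S23.3]{Lu} this vector is cyclic. Apart from its weight, its defining relations are that it is killed by $E_i^{(\nu,\alpha_i^\vee)+1}$ and $F_i^{(\nu',\alpha_i^\vee)+1}$ for all $i$.

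Cyclicity gives the first claim. A vector $v$ as in the definition of $\cL_\beta$ satisfies these relations for $\nu'=\nu+\beta$ and $\nu$ a large multiple of $\omega$. It is then the image of the cyclic vector under an intertwiner, and the second claim follows.
\end{proof}

For a finite set $\Omega\subset P_S^+$ and a block matrix $Y=(Y_{\lambda\lambda'})$ on $\bigoplus_{\lambda\in\Omega}V_\lambda$ we put $\sigma(Y)=\sum_{\lambda,\lambda'}\sigma(Y_{\lambda\lambda'})$. The identity matrix has symbol $|\Omega|$.

\begin{lma}\label{gram}
Suppose that $\Omega$ lies in a single coset of $\Lambda$, and that its elements have length at most $N/2$. If $Y\ge0$, then $\sigma(Y)\in\Sigma_N$.
\end{lma}

\begin{proof}
Factoring $Y$ gives $\sigma(Y)=\sum_i s_i^*s_i$ with $s_i\in\sum_{\lambda\in\Omega}R_\lambda$. Choose $\lambda\in\Omega$. By \eqref{unit} we have $s_i^*s_i=\sum_jw_j^\lambda(c_j^{\lambda*}s_i)^*(c_j^{\lambda*}s_i)$, and $c_j^{\lambda*}s_i\in\A_N$.
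\end{proof}

\subsection{The representations of the big cell}
~\\
For $0<t<1$, let $\cS_t$ be the unital $*$-algebra of operators on $\ell^2(\IN)$ generated by
$$
a\,e_m=\sqrt{1-t^{2m}}\,e_{m-1},\qquad b\,e_m=t^me_m .
$$
We have $ab=tba$ and
\begin{equation}\label{aa}
a^{*j}a^j=\prod_{l=0}^{j-1}(1-t^{-2l}b^2),\qquad a^ja^{*j}=\prod_{l=1}^{j}(1-t^{2l}b^2).
\end{equation}
Restricting to the subgroup $\SU_{q_i}(2)$ and sending its generators $a,c$ to $a,-b$ gives a $*$-homomorphism $\pi_i:\A(G_q)\to\cS_{q_i}$.

Let $w=s_{i_1}\cdots s_{i_n}$ be a reduced expression of the longest Weyl group element which sends $S$ to positive roots. For $\theta\in\IT$ put
$$
\pi_\theta=(\pi_{i_1}\otimes\cdots\otimes\pi_{i_n}\otimes\mathrm{ev}_\theta)\circ\Delta^{(n)} .
$$
We use two facts from the theory of Soibelman and Stokman--Dijkhuizen, in the form given in \cite[\S2]{NT12}.
\begin{itemize}
\item Every irreducible representation of the closure $C(X_q)$ of $\A$ is given by the same formula, for a reduced subword of $w$ and some $\theta$.
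\item The representation attached to a reduced word $w'$ kills $(\,\cdot\,e_1,\zeta)\in R_\lambda$ whenever $\zeta$ is orthogonal to the Demazure module. This is the subspace generated under the $E_i$ by the weight space of weight $w'\lambda$.
\end{itemize}

\begin{prop}\label{cell}
The family $\{\pi_\theta\}$ is faithful on $C(X_q)$. For $\lambda\in P_S^+$ put $k_j=(s_{i_{j+1}}\cdots s_{i_n}\lambda,\alpha_{i_j}^\vee)\ge0$. The section $z_\lambda\in R_\lambda$ given by a suitable unit vector of lowest weight satisfies
$$
\pi_\theta(z_\lambda)=\theta^\lambda\, b^{k_1}\otimes\cdots\otimes b^{k_n}.
$$
For $\lambda=\omega$ we have $k_1>0$, and there is $z'\in R_\omega$ with $\pi_\theta(z')=\theta^\omega\, ab^{k_1-1}\otimes b^{k_2}\otimes\cdots\otimes b^{k_n}$.
\end{prop}

\begin{proof}
The closure of $\cS_t$ has the character $a\mapsto1$, $b\mapsto0$, which turns $\pi_i$ into the counit. Hence the representations of subwords factor through the $\pi_\theta$, and faithfulness follows.

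Let $\Pi_j$ be the representation of the word $s_{i_j}\cdots s_{i_n}$, and write $c_\zeta=(\,\cdot\,e_1,\zeta)$. A unit vector $\zeta_0$ of weight $s_{i_{j+1}}\cdots s_{i_n}\lambda$ is killed by $E_{i_j}$. It therefore heads an orthonormal $\alpha_{i_j}$-string $\zeta_0,\dots,\zeta_{k_j}$, whose last member has weight $s_{i_j}\cdots s_{i_n}\lambda$. For $m>0$ the vector $\zeta_m$ is orthogonal to the Demazure module of $\zeta_0$. So a single term of the coproduct survives:
$$
\Pi_j(c_{\zeta_m})=\pi_{i_j}\big((\,\cdot\,\zeta_0,\zeta_m)\big)\otimes\Pi_{j+1}(c_{\zeta_0}).
$$
By \eqref{mult} for $\SU_{q_{i_j}}(2)$, the first factor is a nonzero multiple of $a^{k_j-m}b^m$, and the multiple has modulus one for $m=k_j$. Both formulas follow by descending induction on $j$.

Finally, $s_{i_n}\cdots s_{i_2}\alpha_{i_1}$ is a positive root which $w$ makes negative. It is thus not in the span of $S$, and $k_1>0$ for $\lambda=\omega$.
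\end{proof}

From now on $t=q_{i_1}$, $\cS=\cS_t$, and $k$ is the number $k_1$ for $\omega$. The elements $x=z_\omega^*z_\omega$ and $y=z'z_\omega^*$ of $\cL_0$ satisfy
\begin{equation}\label{xy}
\pi_\theta(x)=b^{2k}\otimes B,\qquad \pi_\theta(y)=ab^{2k-1}\otimes B .
\end{equation}
Here $B$ is a positive diagonal operator which fixes the vector $e'=e_0\otimes\cdots\otimes e_0$ of the last $n-1$ factors.

\section{Holomorphic squares on quantum flag manifolds}\label{se:hol}

We compare the lifts of an operator with the Toeplitz operators of its symbol, and then deduce Quillen's theorem and its dual.

\subsection{Toeplitz operators}
~\\
By \eqref{schur} the maps
$$
J_\lambda:V_\lambda\to L^2,\qquad J_\lambda e_j=D_\lambda^{1/2}c_j^{\lambda*},
$$
are isometries. Their ranges are mutually orthogonal. For $\mu,\nu\in P_S^+$ put $p_{\mu,\nu}=D_\mu/D_{\mu+\nu}$. The product formula in \eqref{schur} shows that
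\begin{equation}\label{eta}
0\le1-p_{\mu,\nu}\le\eta(\mu):=\sum_{\alpha>0,\ \alpha\notin\IZ S}q^{2(\mu+\rho,\alpha)} .
\end{equation}

\begin{prop}\label{toep}
Let $A\in\Hom(V_{\nu'},V_\nu)$, and put $p=p_{\mu,\nu}$ and $p'=p_{\mu,\nu'}$. There are contractions $U_{\mu,\nu}:V_{\mu+\nu}\to L^2\otimes V_\nu$, independent of $A$, such that
\begin{equation}\label{split}
J_{\mu+\nu}^*\,\sigma(A)\,J_{\mu+\nu'}=\sqrt{pp'}\,\iota_\mu(A)+\sqrt{(1-p)(1-p')}\;U_{\mu,\nu}^*(1\otimes A)U_{\mu,\nu'} .
\end{equation}
Moreover,
\begin{equation}\label{hankel}
\|\sigma(A)J_{\mu+\nu'}-J_{\mu+\nu}\,\iota_\mu(A)\|\le2\,\eta(\mu)^{1/2}\|A\| .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{unit}, the map $\xi_\nu:g\mapsto\sum_lc_l^\nu g\otimes e_l$ is an isometry from $L^2$ to $L^2\otimes V_\nu$, and $\sigma(A)=\xi_\nu^*(1\otimes A)\xi_{\nu'}$. Taking adjoints in \eqref{mult} gives
\begin{equation}\label{adj}
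\xi_\nu^*(J_\mu\otimes1)=\sqrt p\;J_{\mu+\nu}W_{\mu,\nu}^* .
\end{equation}
Hence $(J_\mu^*\otimes1)\,\xi_\nu J_{\mu+\nu}=\sqrt p\;W_{\mu,\nu}$. Since $\xi_\nu J_{\mu+\nu}$ is an isometry, we can write
$$
\xi_\nu J_{\mu+\nu}=\sqrt p\,(J_\mu\otimes1)W_{\mu,\nu}+\sqrt{1-p}\;U_{\mu,\nu},
$$
where $U_{\mu,\nu}$ is a contraction with range orthogonal to $J_\mu V_\mu\otimes V_\nu$. Insert this for $\nu$ and for $\nu'$ into the left side of \eqref{split}. The cross terms vanish, because $A$ acts on the second factor only. This proves \eqref{split}.

If we insert it for $\nu'$ alone and use \eqref{adj}, we find that $\sigma(A)J_{\mu+\nu'}$ differs from $\sqrt{pp'}J_{\mu+\nu}\iota_\mu(A)$ by at most $\sqrt{1-p'}\|A\|$. Together with \eqref{eta} this gives \eqref{hankel}.
\end{proof}

\begin{corl}\label{inter}
For $\gamma\in P_S^+$ there is a constant $C_\gamma$ such that, for all $\mu$ and $A$ as above,
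$$
\|W_{\gamma,\mu+\nu}^*(1\otimes\iota_\mu(A))-\iota_{\gamma+\mu}(A)W_{\gamma,\mu+\nu'}^*\|\le C_\gamma\,\eta(\mu)^{1/2}\|A\| .
$$
\end{corl}

\begin{proof}
Write $\vartheta(c_l^\gamma)=r_lc_l^\gamma$ with $r_l>0$. The twisted trace property gives
$$
\sum\nolimits_lr_l^{-1}\|gc_l^{\gamma*}\|^2=\sum\nolimits_lh(g^*g\,c_l^{\gamma*}c_l^\gamma)=\|g\|^2 .
$$
So $M(e_l\otimes g)=gc_l^{\gamma*}$ defines a bounded operator $V_\gamma\otimes L^2\to L^2$, which commutes with left multiplication. By \eqref{mult} we have $M(1\otimes J_\lambda)=p_{\lambda,\gamma}^{1/2}J_{\gamma+\lambda}W_{\gamma,\lambda}^*$.

We omit indices and write $\approx$ for equality up to $O(\eta(\mu)^{1/2}\|A\|)$. Using \eqref{hankel} twice,
$$
JW^*(1\otimes\iota_\mu(A))\approx M(1\otimes\sigma(A)J)=\sigma(A)M(1\otimes J)\approx J\,\iota_{\gamma+\mu}(A)W^* .
$$
The claim follows because $J$ is an isometry.
\end{proof}

\subsection{Quillen's theorem}
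~\\
By Lemma~\ref{symb}, every $f\in\cL_0$ is the symbol of some $A\in\End(V_{d\omega})$. Put
$$
\kappa=\min\{(\omega,\alpha_i):\alpha_i\notin S\}.
$$

\begin{thm}\label{quillen}
Let $A\in\End(V_{d\omega})$ and suppose that $f=\sigma(A)$ is positive. For every $N\ge d$ there are holomorphic sections $s_i\in R_{N\omega}$ with
$$
f+\eps=\sum\nolimits_is_i^*s_i,\qquad \eps=2\Big(1-\frac{D_{(N-d)\omega}}{D_{N\omega}}\Big)\|A\|=O\big(q^{2\kappa(N-d)}\big)\|A\| .
$$
The exponent is optimal: for $f=(x-q^{2\kappa})^2$ and $N\ge2$, any such representation of $f+\eps$ has $\eps\ge(1-q^{2\kappa})^2q^{2\kappa N}$.
\end{thm}

\begin{proof}
The operator $A$ is hermitian, since $\sigma$ is injective. Let $\mu=(N-d)\omega$ and $p=p_{\mu,d\omega}$. By \eqref{split},
\begin{equation}\label{close}
\|J_{N\omega}^*\,\sigma(A)\,J_{N\omega}-\iota_\mu(A)\|\le2(1-p)\|A\| .
\end{equation}
The first operator is positive, so $\iota_\mu(A)+\eps\ge0$. Factor this operator and take its symbol. The size of $\eps$ follows from \eqref{eta}.

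For the second claim put $r=q^{2\kappa}$. Let $\zeta\in V_\omega$ be a unit vector of lowest weight, and $e$ the projection onto it. Proposition~\ref{cell} gives $x^2=z_\omega^{*2}z_\omega^2$. Thus $f$ is the symbol of the compression to $V_{N\omega}\subset V_\omega^{\otimes N}$ of
$$
H=1\otimes\cdots\otimes1\otimes\big(e\otimes e-2r\,(1\otimes e)+r^2\big).
$$
If $f+\eps=\sum s_i^*s_i$, injectivity of $\sigma$ shows that the compression of $H+\eps$ is positive.

Choose $i$ with $K_i\zeta=q^{-\kappa}\zeta$. The vector $E_i\zeta^{\otimes N}\in V_{N\omega}$ is a sum of $N$ orthogonal terms. The term with $E_i\zeta$ in the $j$-th place from the right has squared norm proportional to $r^{j-1}$. It is an eigenvector of $H$, with eigenvalue $r^2$ for $j=1$, $r^2-2r$ for $j=2$, and $(1-r)^2$ for $j\ge3$. Summing, the expectation of $H$ in the normalized vector is $-(1-r)^2r^N/(1-r^N)$.
\end{proof}

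\begin{ex}\label{grass}
Let $G=\SU(n)$ and let $\omega$ be a fundamental weight, so that the flag manifold is a Grassmannian. At most $j$ roots of height $j$ occur in \eqref{eta}, whence
$$
1-\frac{D_{(N-d)\omega}}{D_{N\omega}}\le\frac{q^{2(N-d+1)}}{(1-q^2)^2}.
$$
This bound does not depend on $n$. For projective space there is one root of each height, and the denominator can be replaced by $1-q^2$.
\end{ex}

\begin{rema}
The theorem is false with $s_is_i^*$ in place of $s_i^*s_i$. On the quantum projective line the holomorphic sections form the quantum plane generated by $a$ and $c$ \cite{KLS}, and $x=c^*c$. Averaging $\sum s_is_i^*$ over the rotations $c\mapsto\theta c$ gives a nonnegative combination of the polynomials $x^{N-j}\prod_{l=1}^j(1-q^{2l}x)$. These are nonnegative on all of $[0,1]$. The element $(x-1)(x-q^2)$ is positive, since $x$ has spectrum $q^{2\IN}\cup\{0\}$, but it requires $\eps\ge(1-q^2)^2/4$ for every $N$.
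\end{rema}

\subsection{A finite de Finetti theorem}
~\\
Let $G=\SU(n)$ and $V_\omega=\IC^n$. Then $V_{N\omega}\subset(\IC^n)^{\otimes N}$ is the $q$-symmetric subspace, defined by $v_{\dots ij\dots}=q\,v_{\dots ji\dots}$ for $i<j$. A state $\varphi$ of the quantum projective space gives a state $\varphi\circ\sigma$ on each $\End(V_{d\omega})$. Since $\sigma\iota_\omega=\sigma$, these are the marginals of a single $q$-symmetric state on a chain which extends infinitely to the left.

Following \cite{GO}, a probability measure on words is called \emph{$q^2$-exchangeable} if replacing adjacent letters $ij$, with $i<j$, by $ji$ multiplies the probability by $q^2$.

\begin{corl}
Let $d\le N$ and $\tau=q^{2(N-d+1)}/(1-q^2)$. The following hold for every $n$.
\begin{enumerate}
\item The marginal on the last $d$ sites of a state supported on $V_{N\omega}$ is within $2\tau$, in trace norm, of the marginal of an infinite $q$-symmetric state.
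\item Under a $q^2$-exchangeable measure on $\{1,\dots,n\}^N$, the law of the first $d$ letters is within $\tau$, in total variation, of their law in some infinite $q^2$-exchangeable sequence.
\end{enumerate}
\end{corl}

\begin{proof}
Given a state $\varrho$ on $\End(V_{N\omega})$, put $\varphi=\varrho(J_{N\omega}^*\cdot J_{N\omega})$. The estimate \eqref{close} holds for all $A$, and with Example~\ref{grass} it gives (1).

Read words from right to left. Each rearrangement class then carries one weight vector of $V_{N\omega}$ and one $q^2$-exchangeable probability measure. So these measures are exactly the diagonals of the density matrices supported on $V_{N\omega}$. Restricting (1) to the diagonal gives (2).
\end{proof}

For $n=2$ the rate in (2) is that of \cite{Do}, where it is shown to be sharp. For $q=1$ the bound of \cite{CKMR} which corresponds to (1) is of order $nd/N$.

\section{The rate of convergence}\label{se:rate}

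We return to arbitrary squares on $X_q=X_q(S,\Lambda)$. In this section $c$ and $C$ denote positive constants which depend only on $q$, $X_q$ and $d$, and which may change from line to line.

\begin{thm}\label{main}
There is $d_0$ such that, for each $d\ge d_0$ and all large $N$,
$$
e^{-CN}\le\err_d(N)\le CN^{-2}.
$$
Moreover:
\begin{enumerate}
\item If $\Lambda=\IZ\gamma$ for a dominant weight $\gamma$, possibly zero, then $\err_d(N)\le e^{-cN}$.
\item If $\rank\Lambda\ge2$, then $\err_d(N)\ge cN^{-2}$.
\item For every $\Lambda$, some positive element of $\A$ is not a sum of hermitian squares in $\A$.
\end{enumerate}
\end{thm}

Thus the degree needed for accuracy $\eps$ is of exact order $\log(1/\eps)$ on quantum flag manifolds, on $\SU_q(2)$ and on the odd quantum spheres. It is of exact order $\eps^{-1/2}$ on $G_q$ when $G$ has rank at least two. The proof takes up the rest of the section.

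\subsection{Upper bounds}
~\\
We first turn a positive element into an almost positive block matrix. By Lemma~\ref{symb} there are a finite set $\Gamma=-\Gamma\subset\Lambda$ containing $0$, and a weight $\nu$ with $\nu+\Gamma\subset P_S^+$, such that every $f\in\A_d$ has the form
$$
f=\sum\nolimits_{\beta\in\Gamma}f_\beta,\qquad f_\beta=\sigma(A_\beta),\quad A_\beta\in\Hom(V_{\nu+\beta},V_\nu),\quad\|A_\beta\|\le C\|f\| .
$$
Assume $0\le f\le1$. Let $m$ be a large integer and $\eta=\eta(m\omega)\le Cq^{2m}$.

Let $\Omega\subset\nu+m\omega+P_S^+$ be any set, finite or not. Define a block matrix $T$ on $\bigoplus_{\lambda\in\Omega}V_\lambda$ by
$$
T_{\lambda\lambda'}=\iota_{\lambda-\nu}(A_{\lambda'-\lambda})\quad\text{if }\lambda'-\lambda\in\Gamma,\qquad T_{\lambda\lambda'}=0\quad\text{otherwise}.
$$

\begin{lma}\label{block}
The matrix $T$ is hermitian, $\|T\|\le C$, and $T\ge-C\eta$.
\end{lma}

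\begin{proof}
The operators $T_{\lambda\lambda'}^*$ and $T_{\lambda'\lambda}$ both have symbol $f_{\lambda-\lambda'}$, so they agree. The norm is bounded because $T$ has at most $|\Gamma|$ nonzero diagonals.

Compress the positive operator $f$ on $L^2$ by the isometry $\bigoplus_{\lambda\in\Omega}J_\lambda$. The spaces $\cL_\beta$ are mutually orthogonal, so the compression has the blocks $J_\lambda^*f_{\lambda'-\lambda}J_{\lambda'}$. By \eqref{split} and \eqref{eta}, each of them is within $C\eta$ of $T_{\lambda\lambda'}$.
\end{proof}

\begin{proof}[Proof of the general upper bound]
Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Lambda$ and put
$$
\Omega=\Big\{\nu+2m\omega+\sum\nolimits_il_i\gamma_i : 1\le l_i\le L\Big\},\qquad L=\lfloor cm\rfloor .
$$
For small $c$ this set lies in $\nu+m\omega+P_S^+$. Let $\chi$ be the unit vector of $\ell^2(\Omega)$ proportional to $\prod_i\sin(\pi l_i/(L+1))$, extended by zero. For $\beta\in\Gamma$,
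$$
\tau_\beta:=1-\sum\nolimits_\lambda\chi_\lambda\chi_{\lambda+\beta}=\tfrac12\sum\nolimits_\lambda(\chi_\lambda-\chi_{\lambda+\beta})^2\le Cm^{-2}.
$$
Regard $\chi$ as a diagonal matrix. By Lemma~\ref{block}, $\chi(T+C\eta)\chi$ is positive, and its symbol is $f+C\eta-\sum_\beta\tau_\beta f_\beta$.

The hermitian element $\sum_\beta\tau_\beta f_\beta$ is the symbol of a hermitian block matrix $Y$ indexed by $\nu+\Gamma$, with $\|Y\|\le Cm^{-2}$. Indeed, place the $\tau_\beta A_\beta$ in the row $\nu$ and take the real part. Apply Lemma~\ref{gram} to $\chi(T+C\eta)\chi$ and to $Y+\|Y\|$, and add. This gives $f+Cm^{-2}\in\Sigma_{Cm}$.
\end{proof}

For circle bundles the averaging can be avoided. We adapt Dritschel's proof of the operator Fej\'er--Riesz theorem by Schur complements \cite{Dr}. Our matrix $T$ is not a Toeplitz matrix, and Corollary~\ref{inter} takes the place of translation invariance.

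Recall that the Schur complement of a positive invertible operator $H$ on a subspace is the largest positive operator which is supported on that subspace and is bounded above by $H$.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(1)}]
If $\gamma=0$, apply Lemmas~\ref{block} and \ref{gram} to $\Omega=\{\nu+m\omega\}$.

Otherwise we may take $\Gamma=\{j\gamma:|j|\le l\}$ with $l\ge1$. Put $\lambda_j=\nu+m\omega+j\gamma$. Since $\gamma$ is dominant, Lemma~\ref{block} applies to the infinite set $\Omega=\{\lambda_j:j\ge0\}$. We number the blocks by $j$. Put $\eps=\eta^{1/4}$ and $H=T+2\eps$, so that $H\ge\eps$ for large $m$.

Let $H_1$ be the corner of $H$ on the blocks $j\ge1$. The isometry $W=\bigoplus_jW_{\gamma,\lambda_j}$ maps the block $j+1$ into $V_\gamma\otimes V_{\lambda_j}$, and
$$
H_1=W^*(1\otimes H)W .
$$
Let $\Pi=WW^*$. Applying Corollary~\ref{inter} to each diagonal gives $\|W^*(1\otimes H)-H_1W^*\|\le C\eps^2$, so that $\|\Pi(1\otimes H)(1-\Pi)\|\le C\eps^2$. Since $H\ge\eps$, it follows that
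\begin{equation}\label{dom}
WH_1W^*=\Pi(1\otimes H)\Pi\le1\otimes H+C\eps^2\le(1+C\eps)(1\otimes H).
\end{equation}

Let $Z_0$ be the Schur complement of $H$ on the blocks $0,\dots,l-1$, and $Z_1$ that of $H_1$ on the blocks $1,\dots,l$. The operator $WZ_1W^*$ is supported on $V_\gamma\otimes\bigoplus_{j<l}V_{\lambda_j}$, and it is bounded above by the right side of \eqref{dom}. By maximality, $WZ_1W^*\le(1+C\eps)(1\otimes Z_0)$. Put $Z_0'=W^*(1\otimes Z_0)W$, which has the same symbol as $Z_0$. As $\|Z_0\|\le C$, we obtain
$$
Z_0'-Z_1+C\eps\ge0\qquad\text{on the blocks }1,\dots,l .
$$

Now let $Y$ be the Schur complement of $H$ on the blocks $0,\dots,l$. By maximality $Y\ge Z_0$. The block $0$ is not coupled to any block $j>l$. The formula for the Schur complement therefore shows that $Y$ has the same row and column $0$ as $H$, and that its remaining corner is $Z_1$. Hence $\sigma(Y)=f+2\eps+\sigma(Z_1)$, and so
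$$
f+(2+lC)\eps=\sigma(Y-Z_0)+\sigma(Z_0'-Z_1+C\eps).
$$
By Lemma~\ref{gram} the right side lies in $\Sigma_{Cm}$, while $\eps\le Cq^{m/2}$.
\end{proof}

\subsection{Lower bounds}
~\\
Every element of $\cS$ is uniquely a finite sum
\begin{equation}\label{nf}
s=\sum\nolimits_{j\ge0}a^jr_j(b)+\sum\nolimits_{j>0}a^{*j}r_{-j}(b)
\end{equation}
with polynomials $r_j$. We call the largest $|j|$ which occurs the \emph{order} of $s$. For $f\in\A$, let $\Phi(f)\in\cS$ be the compression of $\pi_\theta(f)$, at $\theta=1$, to $\ell^2(\IN)\otimes e'$.

\begin{lma}\label{compress}
If $f\in\Sigma_N$, then $\Phi(f)$ is a sum of hermitian squares of elements of $\cS$ of order at most $CN$.
\end{lma}

\begin{proof}
The modules which occur in $\A_N$ restrict to $\SU_t(2)$ with spins at most $CN$. So the image of $g\in\A_N$ has the form $\sum_js_j\otimes B_j$, where the $s_j$ have order at most $CN$. Then $\Phi(g^*g)=\sum_{j,l}(B_le',B_je')\,s_j^*s_l$, and the matrix of coefficients is positive semidefinite.
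\end{proof}

\begin{proof}[Proof of the general lower bound]
By Proposition~\ref{cell}, the spectrum of $x$ lies in $q^{2\IN}\cup\{0\}$. The elements
$$
f_l=(x-q^{2l})(x-q^{2l+2})
$$
are therefore positive, of norm at most one and of bounded degree.

For $\beta>0$, define a functional on $\cS$ by $\phi_\beta(s)=r_0(\beta)$, in the notation of \eqref{nf}. By \eqref{aa} we have $\phi_\beta(s^*s)\ge0$ whenever $s$ has order at most $M$ and $\beta\le t^M$. Let $M=CN$ be as in Lemma~\ref{compress}, and let $l$ be the least integer for which $\beta=q^{(2l+1)/(2k)}$ is at most $t^M$. Then $l\le CN$. If $f_l+\eps\in\Sigma_N$, then
$$
0\le\phi_\beta(\Phi(f_l+\eps))=\eps-q^{4l+1}(1-q)^2 . \qedhere
$$
\end{proof}

When $\Lambda$ has rank two, scalar elements of $\A$ can imitate matrix valued functions on a torus, and we can use Example~\ref{ex:choi}. Lower bounds from Bernstein and Markov inequalities go back to Stengle \cite{St}. A related magnification argument on products of spheres appears in \cite{PPT}.

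\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(2)}]
Choose independent $\gamma_1,\gamma_2\in\Lambda$ and write $\gamma_l=\lambda_l-\mu_l$ with $\lambda_l,\mu_l\in P_S^+$. Let $h_l\in\A$ be the imaginary part of $z_{\lambda_l}z_{\mu_l}^*$. Choose a continuous homomorphism $\theta:\IR^2\to\IT$ with $\theta(u)^{\gamma_l}=e^{\mathrm{i}u_l}$. By Proposition~\ref{cell}, $h_1$ and $h_2$ act in every $\pi_\theta$ as commuting diagonal operators, and
$$
\pi_{\theta(u)}(h_l)(e_0\otimes e')=\sin(u_l)\;e_0\otimes e' .
$$
By \eqref{xy} and Lagrange interpolation there are polynomials $P_j$ such that the elements $g_j=y^jP_j(x)$ satisfy
$$
\pi_\theta(g_j)(e_l\otimes e')=\delta_{jl}\,e_0\otimes e',\qquad j,l\in\{0,1,2\}.
$$
For $0<\delta\le1$ put
$$
f_\delta=\sum\nolimits_{j,l}g_j^*\,Q_{jl}(\delta,h_1,h_2)\,g_l .
$$
These elements have bounded degree and norm. They are positive in every $\pi_\theta$, and hence positive.

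We claim that there is $c>0$ such that $f_\delta+\eps\in\Sigma_N$ and $N\delta\le c$ imply $\eps\ge c\delta^2$. Taking $\delta=c/N$ then finishes the proof.

If the claim fails, there is a sequence of identities $f_\delta+\eps=\sum_iy_i^*y_i$ with $y_i\in\A_N$ and $N\ge1$, along which $N\delta\to0$ and $\eps/\delta^2\to0$. Let $F(u)$ be the column of the operators $\delta^{-1}\pi_{\theta(\delta u)}(y_i)$, restricted to the span of the three vectors $e_l\otimes e'$. Then
\begin{equation}\label{blow}
F(u)^*F(u)=Q\Big(1,\frac{\sin\delta u_1}{\delta},\frac{\sin\delta u_2}{\delta}\Big)+\frac{\eps}{\delta^2}.
\end{equation}
In particular $\|F(u)\|\le C(1+|u|)$ on $\IR^2$.

Moreover, $F$ is a finite sum of exponentials with frequencies at most $\tau=CN\delta$. Thus $F=F*\psi_\tau$, where $\psi_\tau(u)=\tau^2\psi(\tau u)$ and $\psi$ is a fixed Schwartz function whose Fourier transform equals $1$ on the unit ball. Differentiating the kernel shows that the second derivatives of $F$ at $u$ are bounded by $C(\tau^2(1+|u|)+\tau)$, which tends to zero.

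On compact sets $F$ is therefore, up to $o(1)$, an affine function $B_0+u_1B_1+u_2B_2$ with bounded coefficients. Along a subsequence the positive $9\times9$ matrices $(B_j^*B_l)$ converge. Factor the limit and pass to the limit in \eqref{blow}. This writes $Q(1,u_1,u_2)$ in the form excluded in Example~\ref{ex:choi}.
\end{proof}

\subsection{A positive element which is not a sum of squares}
~\\
For $s>1$ consider the compact hermitian operator
$$
g_s=ab+ba^*+b^4-sb^2\in\cS .
$$
The bottom $\cE$ of its spectrum is at most $(g_se_0,e_0)=1-s<0$, so it is an eigenvalue. It depends continuously on $s$ and tends to $-\infty$. We can therefore fix $s$ with $\cE\notin-t^{\IZ}$. Put $g=g_s-\cE\ge0$.

The last step of the next proof is the usual test for $q$-hypergeometric solutions of a difference equation, cf.\ \cite{APP}.

\begin{lma}\label{ground}
For no $l\ge0$ is $b^lgb^l$ a sum of hermitian squares in $\cS$.
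\end{lma}

\begin{proof}
Let $\psi\ne0$ satisfy $g\psi=0$. Since $g_sb^j\in b^{j+1}\cS$ and $\psi=\cE^{-1}g_s\psi$, induction shows that $\psi$ lies in the range of every power of $b$. Suppose that $b^lgb^l=\sum_iy_i^*y_i$. Then $y_ib^{-l}\psi=0$ for all $i$.

Inverting the nonzero polynomials in $b$ turns $\cS$ into the skew Laurent ring $\cR=\IC(b)[a^{\pm1}]$, in which $a^*=(1-b^2)a^{-1}$. This ring acts on germs of sequences at infinity. The germ of $\psi$ is nonzero, because $g\psi=0$ is a three-term recurrence which can be solved backwards.

The \emph{width} of an element of $\cR$ is the difference of its highest and lowest exponents of $a$. Widths add under multiplication. By the division algorithm, the left ideal which annihilates the germ of $\psi$ is generated by any of its nonzero elements of least width. It contains $g$, so this width is $1$ or $2$.

If it is $2$, then $y_ib^{-l}=r_ig$ with $r_i\in\cR$. Hence $g=g(\sum_ir_i^*r_i)g$ and $g$ is invertible, which is impossible for an element of positive width.

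So the width is $1$, and $ab\,\psi=R(b)\psi$ as germs, for a nonzero rational function $R$. Then $a^{-1}\psi=b\,R(b/t)^{-1}\psi$, and $g\psi=0$ becomes
\begin{equation}\label{ricc}
R(b)+\frac{b^2(1-b^2)}{R(b/t)}=\cE+sb^2-b^4 .
\end{equation}
Let $R_0$ and $R_\infty$ be the leading coefficients of $R$ at $0$ and at $\infty$.
\begin{itemize}
\item Comparing degrees in \eqref{ricc} shows that $R$ has degree $4$ or $0$, and that $R_\infty=\pm1$.
\item Comparing orders at $0$ shows that $R$ has order $0$ or $2$ there, and that $R_0=\cE$ or $R_0=t^2/\cE$.
\item For $\beta\ne0,\pm1$, the function $R$ has a pole of order $j$ at $\beta$ exactly when it has a zero of order $j$ at $\beta/t$.
\end{itemize}
By the last item, the nonzero zeros and poles outside $\pm t^{\IZ}$ occur in pairs of ratio $t$. Up to sign, $R_0/R_\infty$ is the product of the nonzero zeros divided by the product of the nonzero poles. It therefore lies in $\pm t^{\IZ}$. The first two items now give $\cE\in-t^{\IZ}$, contrary to the choice of $s$.
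\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(3)}]
Put $l=4k-2$ and $v=x^2+y^*y$. By \eqref{xy} and \eqref{aa} we have $\pi_\theta(v)=b^l\otimes B^2$. The element
$$
f=t^{-l}(yxv+vxy^*)+x^4-s\,x^2v-\cE v^2\in\cL_0
$$
therefore satisfies $\pi_\theta(f)=b^lgb^l\otimes B^4$ for all $\theta$. It is positive by Proposition~\ref{cell}. Since $\Phi(f)=b^lgb^l$, Lemmas~\ref{compress} and \ref{ground} show that $f$ lies in no $\Sigma_N$.
\end{proof}

\section{Final remarks}

In the cases settled here, the speed of the hierarchy is governed by the undeformed torus and not by the dimension of the space. The directions of the flag manifold cost only an exponentially small error. The same is true of one additional circle of dominant weight, whereas two circles force the rate $N^{-2}$.

Two questions remain open. When $\Lambda$ has rank one and contains no nonzero dominant weight, we have only the two general bounds of Theorem~\ref{main}. The half-line of weights used for the Schur complements then leaves the dominant cone, and we do not know the true rate. Secondly, we have found the exact exponent for holomorphic squares, but for arbitrary squares the constants in our upper and lower exponents differ, even on the quantum projective line.

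\end{document}
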